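\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{Dense color-critical partial Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of edges of color-critical hypergraphs with small intersections. For all $k\geq 3$ and $r\geq 3$, we determine asymptotically the maximum number of edges of a $k$-critical linear $r$-uniform hypergraph with at most $n$ vertices. It is $n^2/8$ if $k=r=3$, and $n^2/(r(r-1))$ in every other case. More generally, we show that a $k$-critical partial Steiner $(r,t)$-system can cover almost all $t$-sets whenever $k\geq 4$ or $r\geq t+3$.
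\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

Let $r>t\geq 2$ and $k\geq 3$ be integers. An \emph{$(r,t)$-system}, or partial Steiner system, is an $r$-uniform hypergraph in which every set of $t$ vertices lies in at most one edge. When $t=2$, the hypergraph is called \emph{linear}. A coloring of the vertices is \emph{proper} if no edge is monochromatic. A hypergraph is \emph{$k$-critical} if its chromatic number is $k$ and each of its proper subhypergraphs is $(k-1)$-colorable. We write $M_{k,r,t}(n)$ for the maximum number of edges of a $k$-critical $(r,t)$-system with at most $n$ vertices, and we call $(k,r,t)$ the \emph{type} of the system.

Our goal is to find the asymptotic behavior of $M_{k,r,t}(n)$ for a fixed type. Counting $t$-sets gives the packing bound
\begin{equation}\label{eq-packing}
M_{k,r,t}(n)\leq \binom nt\Big/\binom rt,
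\end{equation}
which does not use criticality at all. The question is how much criticality costs.

The problem of finding the densest critical graphs goes back to Erd\H{o}s (see \cite[Chapter 5]{JensenToft}). Dirac \cite{Dirac} constructed $k$-critical graphs with quadratically many edges for $k\geq 6$, and Toft \cite{Toft1} did so for $k\geq 4$. For graphs, criticality costs a constant factor. For instance, Toft's $4$-critical graphs have about $n^2/16$ edges, and Luo, Ma and Yang \cite{LMY} proved an upper bound of $0.164n^2$ for large $n$. Toft \cite{Toft2} extended the problem to $r$-uniform hypergraphs and found $k$-critical examples with $\Omega(n^r)$ edges for $k\geq4$. Lov\'asz \cite{Lovasz} showed that a $3$-critical one has at most $\binom n{r-1}$ edges.

Critical linear hypergraphs were investigated by Abbott and Liu \cite{AbbottLiu}. The closest earlier result is that of R\"odl and Siggers \cite{RodlSiggers}, who determined the order of magnitude: for every type there is a constant $c>0$ such that $M_{k,r,t}(n)\geq cn^t$ for large $n$. As far as we know, the best constant had not been found for any type. Our first main theorem determines it for all linear hypergraphs.

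\begin{theorem*}[Theorems \ref{thm-triple}, \ref{thm-general}, \ref{thm-342}]
For all $k\geq 3$ and $r\geq 3$,
$$\lim_{n\to\infty}\frac{M_{k,r,2}(n)}{n^2}=
\begin{cases}
\dfrac18 & \text{if } k=r=3,\\[8pt]
\dfrac1{r(r-1)} & \text{otherwise.}
\end{cases}$$
\end{theorem*}

Thus, with one exception, a critical linear hypergraph can cover almost every pair of vertices. The same phenomenon occurs for most types with larger $t$.

\begin{theorem*}[Theorems \ref{thm-triple}, \ref{thm-general}]
If $k\geq 4$, or if $k=3$ and $r\geq t+3$, then
$$M_{k,r,t}(n)=(1-o(1))\binom nt\Big/\binom rt .$$
\end{theorem*}

A $k$-critical hypergraph has two competing properties. It has no proper $(k-1)$-coloring, and yet each edge is the only monochromatic edge of some $(k-1)$-coloring. We show in \S\ref{sec-isolation} that the first property can be arranged at the end of the construction, using only $O(\sqrt n)$ extra vertices. What remains is the following problem, in which criticality no longer appears.

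\begin{problem}\label{prob-isolation}
Find dense $(r,t)$-systems with the following property. For every edge $f$, some proper $(k-1)$-coloring has a color class $C$ such that $|f\setminus C|\geq t$ and $f$ is the only edge contained in $C\cup f$.
\end{problem}

For $r=3$, classical triple systems solve the problem. For $r\geq 4$, we superimpose many independent colorings and make each of them responsible for a small share of the edges. A similar division of labor appears in the affine plane constructions of $\tau$-critical linear hypergraphs and of set pair systems in \cite{Furedi} and \cite{FGK}. We need distributions of colors on an edge which are $t$-wise independent and are never constant, even after certain vertices change color. The type $(3,4,2)$ is the most delicate, since such distributions do not exist there. In that case we correlate the colorings so that a single small error pays for many of them at once.

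The types not covered by our theorems are those with $k=3$, $t\geq3$ and $r\in\{t+1,t+2\}$. We do not determine the constant for them. Some restriction is necessary, since the packing bound is not asymptotically attained when $k=3$ and $r=t+1$ is odd (Proposition \ref{prop-gap}).

\subsection*{The organization of the paper}
In \S\ref{sec-prelim}, we collect the tools we need on matchings, distributions and coloring gadgets. In \S\ref{sec-isolation}, we reduce the lower bounds to Problem \ref{prob-isolation}, and in \S\ref{sec-triple} we treat triple systems. In \S\ref{sec-templates}, we reduce Problem \ref{prob-isolation} to the construction of finite probability spaces, which we call templates. We construct the templates in \S\ref{sec-general} and \S\ref{sec-342}.

\section{Combinatorial background}\label{sec-prelim}

Throughout the paper we set $q=k-1$, and colorings take values in $[q]=\{1,\dots,q\}$. A coloring need not use every color. A hypergraph which is minimal among those with no proper $q$-coloring is $k$-critical.

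\subsection*{Almost perfect matchings}
A \emph{fractional matching} in a hypergraph is an assignment of nonnegative weights to the edges such that the edges through any vertex have total weight at most $1$. We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Kahn}]\label{thm-kahn}
For every integer $d\geq2$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose a $d$-uniform hypergraph has a fractional matching of total weight $W$ in which the edges through any two distinct vertices have total weight at most $\delta$. Then the hypergraph has a matching with at least $(1-\varepsilon)W$ edges.
\end{theorem}

\subsection*{Distances between distributions}
Let $\pi$ and $\mu$ be probability distributions on a finite set, with $\mu$ positive everywhere. Put
$$\TV(\pi,\mu)=\frac12\sum_x|\pi(x)-\mu(x)|,\qquad \chi^2(\pi\|\mu)=\sum_x\frac{(\pi(x)-\mu(x))^2}{\mu(x)}.$$
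Thus $\chi^2(\pi\|\mu)$ is the variance of the density $\pi/\mu$ under $\mu$. The Cauchy--Schwarz inequality and independence give
\begin{equation}\label{eq-chi}
\TV(\pi,\mu)\leq\tfrac12\sqrt{\chi^2(\pi\|\mu)},\qquad 1+\chi^2(\pi^{\otimes K}\|\mu^{\otimes K})=\big(1+\chi^2(\pi\|\mu)\big)^K.
\end{equation}

\subsection*{Simulating constraints by linear hypergraphs}
A \emph{constraint system} consists of a nonempty finite set $X$ of variables with values in $[q]$, together with a list of clauses. A \emph{clause} of length $m\geq 1$ is a sequence $(x_1,\gamma_1),\dots,(x_m,\gamma_m)$ in $X\times[q]$. It forbids the assignments in which $x_a=\gamma_a$ for every $a$. The \emph{size} of the system is $|X|$ plus the total length of its clauses.

The next lemma is a standard gadget construction; compare the signal senders of Burr, Erd\H{o}s and Lov\'asz \cite{BEL}. We include a proof because we need to control the number of vertices.

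\begin{lemma}\label{lem-simulate}
Fix $q\geq2$ and $r\geq3$. For every constraint system of size $S$ there is a linear $r$-uniform hypergraph $\Gamma$ with $O(S)$ vertices, containing $X$ in its vertex set, such that the following hold.
\begin{enumerate}
\item No edge of $\Gamma$ contains two vertices of $X$.
\item After a permutation of the colors, every proper $q$-coloring of $\Gamma$ restricts to an assignment on $X$ which satisfies all the clauses.
\item Every assignment which satisfies all the clauses extends to a proper $q$-coloring of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a hypergraph $\Gamma_0$ with edges of size $2$ and $3$ which satisfies (2) and (3). Start with $X$ and a disjoint complete graph on $q$ vertices. We name the colors so that the $\gamma$th vertex of this graph has color $\gamma$. By joining another vertex to some of these $q$ vertices, we can restrict its color to any given subset of $[q]$.

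Consider a clause $(x_1,\gamma_1),\dots,(x_m,\gamma_m)$. If $\gamma_a=1$, put $x_a'=x_a$. Otherwise, let $x'_a$ be a new vertex, restricted to $\{1,\gamma_a\}$ and joined to $x_a$. In either case $x_a=\gamma_a$ forces $x_a'=1$, while $x_a\neq\gamma_a$ allows $x_a'\neq1$. Add new vertices $z_0,\dots,z_m$ and $\bar z_1,\dots,\bar z_m$, all restricted to $\{1,2\}$. Restrict $z_0$ further to $1$ and $z_m$ to $2$. Add the edges
$$\{z_a,\bar z_a\}\quad\text{and}\quad\{z_{a-1},x_a',\bar z_a\}\qquad(1\leq a\leq m).$$
If every $x'_a$ has color $1$, then by induction every $z_a$ has color $1$, which is impossible. If $x'_a\neq1$ for some $a$, we obtain a proper coloring by giving $z_0,\dots,z_{a-1}$ the color $1$ and $z_a,\dots,z_m$ the color $2$. Doing this for each clause produces $\Gamma_0$.

Linear $r$-uniform hypergraphs can have arbitrarily large chromatic number \cite{ErdosHajnal}. Fix a minimal one, $F$, with no proper $q$-coloring. Choose an edge $e$ of $F$ and a vertex $u\in e$, and replace $e$ by $(e\setminus\{u\})\cup\{u'\}$, where $u'$ is new. Every proper $q$-coloring of $F-e$ makes $e$ monochromatic. Hence a pair of colors on $u,u'$ extends to the new hypergraph if and only if the two colors are different. Moreover, no edge contains both $u$ and $u'$.

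Next, take a complete graph on $q+1$ vertices, delete one edge, and replace each remaining edge by a fresh copy of this hypergraph attached at $u,u'$. A pair of colors on the ends of the deleted edge extends if and only if the two colors are equal. We call the result an equality gadget.

Finally, replace each edge $E$ of $\Gamma_0$ by an edge consisting of $r$ new vertices. Map these vertices onto $E$, and connect each one to its image by a fresh equality gadget. The resulting hypergraph $\Gamma$ is linear and $r$-uniform, and none of its edges contains two vertices of $\Gamma_0$. Its proper colorings restrict to exactly the proper colorings of $\Gamma_0$.
\end{proof}

\section{Critical systems and the isolation problem}\label{sec-isolation}

In this section we show that a solution of Problem \ref{prob-isolation} gives critical systems of the same density.

\begin{definition}\label{def-isolable}
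An $(r,t)$-system $\cB$ is \emph{$q$-isolable} if for every edge $f$ there is a proper $q$-coloring $c_f$ of $\cB$ such that $|f\setminus c_f^{-1}(1)|\geq t$ and $f$ is the only edge of $\cB$ contained in $c_f^{-1}(1)\cup f$.
\end{definition}

We write $|\cB|$ for the number of edges of $\cB$. Note that a $q$-isolable system is also $(q+1)$-isolable.

\begin{theorem}\label{thm-blowup}
If $\cB$ is a $(k-1)$-isolable $(r,t)$-system with $N$ vertices, then
$$\liminf_{n\to\infty}\frac{M_{k,r,t}(n)}{n^t}\geq\frac{|\cB|}{N^t}.$$
\end{theorem}

The plan is to blow up $\cB$ and attach a small hypergraph which, in every proper coloring, selects an edge of the blow-up and forces it to be monochromatic.

\begin{proof}
We may assume that $\cB$ has an edge. Let $V$ be its vertex set, and order each edge as $f=(v_1^f,\dots,v_r^f)$. Let $h$ be a large integer with $h\equiv1\pmod{r!}$, and put $Y=(\Z/h)^{2t}$. In this proof the constants in $O(\cdot)$ do not depend on $h$. We construct a hypergraph $H$ with three kinds of edges.

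\emph{Main edges.} The main vertices are the elements of $V\times Y\times Y$. For each edge $f$ of $\cB$ and each pair $(g,g')$ of polynomials of degree less than $t$ with coefficients in $Y$, we take the edge
$$e(f,g,g')=\{(v_j^f,g(j),g'(j)) : j\in[r]\}.$$
Differences of distinct elements of $[r]$ are units modulo $h$, so such a polynomial is determined by its values at any $t$ points of $[r]$. Since $\cB$ is an $(r,t)$-system, the main edges form an $(r,t)$-system. It has $N|Y|^2$ vertices and $|\cB||Y|^{2t}$ edges.

\emph{Forcing edges.} For each edge $f$ of $\cB$, each $j\in[r]$ and each color $\gamma\in\{2,\dots,q\}$, we add \emph{address vertices} $a(f,j,\gamma,i,\alpha)$, where $i\in[r-1]$ and $\alpha\in Y$. For all $\xi,\xi'\in Y$, we take the edge
$$\{(v_j^f,\xi,\xi')\}\cup\{a(f,j,\gamma,i,\xi+i\xi') : i\in[r-1]\}.$$
Any two vertices of a forcing edge determine it, and it contains only one main vertex.

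\emph{Logical edges.} We introduce Boolean variables
$$w(f),\qquad x(f,d,p,p'),\qquad z(f,j,i,d,\beta).$$
Here $d\in[2t]$, $\beta\in\Z/h$, and $p,p'$ are polynomials of degree less than $t$ over $\Z/h$. A Boolean variable is a variable restricted to the colors $1$ and $2$, read as true and false. We regard the address vertices as variables too, and impose the following conditions.
\begin{enumerate}
\item[(a)] Some $w(f)$ is true.
\item[(b)] If $w(f)$ is true, then for each $d$ some $x(f,d,p,p')$ is true.
\item[(c)] If $x(f,d,p,p')$ is true, then $z(f,j,i,d,p(j)+ip'(j))$ is true for all $j$ and $i$.
\item[(d)] If $z(f,j,i,d,\alpha_d)$ is true for every $d$, where $\alpha=(\alpha_d)\in Y$, then $a(f,j,\gamma,i,\alpha)$ has color $\gamma$ for every $\gamma\geq2$.
\end{enumerate}
These conditions form a constraint system of size $O(h^{2t})=O(|Y|)$. The logical edges are the edges of the hypergraph $\Gamma$ given by Lemma \ref{lem-simulate}. None of them contains a main vertex or two address vertices. Consequently, $H$ is an $(r,t)$-system with $N|Y|^2+O(|Y|)$ vertices.

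\emph{Claim 1: $H$ has no proper $q$-coloring.} Suppose it has one. After permuting the colors, we may assume that (a)--(d) hold. Choose $f$ with $w(f)$ true, and for each $d$ choose $p_d,p_d'$ with $x(f,d,p_d,p_d')$ true. Let $g=(p_d)$ and $g'=(p'_d)$. By (c) and (d), the vertex $a(f,j,\gamma,i,g(j)+ig'(j))$ has color $\gamma$ for all $j$, $\gamma$ and $i$. The forcing edges now prevent $(v_j^f,g(j),g'(j))$ from having any color $\gamma\geq2$. Thus $e(f,g,g')$ is monochromatic, a contradiction.

\emph{Claim 2: if $e=e(f,g,g')$ is a main edge, then $H-e$ has a proper $q$-coloring.} Give the vertices of $e$ the color $1$, and give every other main vertex $(v,\xi,\xi')$ the color $c_f(v)$.

Suppose a main edge $e'$, lying over the edge $f'$ of $\cB$, is monochromatic. Its color must be $1$, since otherwise $f'$ would be monochromatic under $c_f$. Then $f'\subset c_f^{-1}(1)\cup f$, so $f'=f$. Furthermore, $e'$ agrees with $e$ over $f\setminus c_f^{-1}(1)$. This set has at least $t$ elements, so $e'=e$.

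We next color the address vertices. For $f'\neq f$, give $a(f',j,\gamma,i,\alpha)$ the color $1$ if $i=1$ and the color $2$ otherwise. Since $r\geq3$, the corresponding forcing edges are not monochromatic. For the edge $f$ itself, fix $j$ and $\gamma$. There are two cases.
\begin{itemize}
\item If $c_f(v_j^f)\neq\gamma$, give every $a(f,j,\gamma,i,\alpha)$ the color $\gamma$. No main vertex over $v_j^f$ has this color.
\item If $c_f(v_j^f)=\gamma$, give $a(f,j,\gamma,i,\alpha)$ the color $\gamma$ when $\alpha=g(j)+ig'(j)$, and the color $1$ otherwise. The forcing edge through the vertex of $e$ contains both colors. Each of the other forcing edges has a main vertex of color $\gamma$. It has at most one address vertex of color $\gamma$, so it also contains a vertex of color $1$.
\end{itemize}
Hence no forcing edge is monochromatic.

Finally, declare true the variable $w(f)$, the variables $x(f,d,p_d,p_d')$ given by the components of $g$ and $g'$, and the variables $z$ then required by (c). Declare all other Boolean variables false. The hypothesis of (d) holds only for this $f$ and for $\alpha=g(j)+ig'(j)$, so (a)--(d) are satisfied. By Lemma \ref{lem-simulate}, the coloring extends to $\Gamma$. This proves the claim.

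Let $H'$ be a minimal subhypergraph of $H$ with no proper $q$-coloring. Then $H'$ is a $k$-critical $(r,t)$-system, and by Claim 2 it contains every main edge. Therefore
$$M_{k,r,t}\big(Nh^{4t}+O(h^{2t})\big)\geq|\cB|\,h^{4t^2}.$$
The theorem follows, because $M_{k,r,t}$ is nondecreasing and the ratio of consecutive admissible values of $h$ tends to $1$.
\end{proof}

\section{Critical triple systems}\label{sec-triple}

In this section we settle the types $(k,3,2)$. The isolable systems we need come from Bose's construction of Steiner triple systems \cite{Bose}.

\begin{theorem}\label{thm-triple}
We have $M_{3,3,2}(n)=(\frac18+o(1))n^2$, and $M_{k,3,2}(n)=(\frac16+o(1))n^2$ for $k\geq4$.
\end{theorem}

\begin{proof}
Let $m$ be odd. For $i\in\Z/3$, put $V_i=\Z/m\times\{i\}$, and let $\cB_i$ consist of the $\binom m2$ triples
$$\big\{(x,i),\ (y,i),\ (\tfrac{x+y}2,i+1)\big\}\qquad(x\neq y).$$
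The union $\cB_0\cup\cB_1\cup\cB_2$ is linear. Given $f\in\cB_i$, give $V_{i+1}$ the color $1$, $V_i$ the color $2$ and $V_{i+2}$ the color $3$. This coloring is proper, and $f$ has two vertices outside $V_{i+1}$. The edges of $\cB_{i+1}$ and $\cB_{i+2}$ meet $V_{i+2}$, and an edge of $\cB_i$ is determined by its two vertices in $V_i$. Hence $f$ is the only edge in $V_{i+1}\cup f$.

We conclude that the union is $3$-isolable, with $3m$ vertices and $3\binom m2$ edges. The same argument shows that $\cB_0$, on the vertex set $V_0\cup V_1$, is $2$-isolable, with $2m$ vertices and $\binom m2$ edges. Applying Theorem \ref{thm-blowup} and letting $m\to\infty$ gives both lower bounds.

For $k\geq4$, the upper bound is \eqref{eq-packing}. For $k=3$, delete an edge from a $3$-critical linear triple system and properly color the rest with two colors. Each remaining edge contains two bichromatic pairs, and there are at most $n^2/4$ such pairs. Hence $M_{3,3,2}(n)\leq n^2/8+1$.
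\end{proof}

The failure of the packing bound for the type $(3,3,2)$ is the first case of a parity obstruction.

\begin{proposition}\label{prop-gap}
If $r$ is odd, then $M_{3,r,r-1}(n)\leq(1-2^{1-2r}+o(1))\binom n{r-1}/r$.
\end{proposition}

\begin{proof}
Suppose a $3$-critical $(r,r-1)$-system has $m=(1-\varepsilon)\binom n{r-1}/r$ edges. We may assume $\varepsilon\leq\frac12$. Add isolated vertices so that there are exactly $n$. Color the vertices red and blue so that only one edge is monochromatic, and let $p$ be the proportion of red vertices. Choose a uniformly random edge in a uniformly random order, and let $X_j$ indicate that its $j$th vertex is red. Since $r$ is odd,
$$\prod_jX_j+\prod_j(1-X_j)=\sum_{I\subsetneq[r]}(-1)^{|I|}\prod_{j\in I}X_j.$$
The left side has mean $1/m$. The vertices in any $r-1$ given positions are uniformly distributed over a proportion $1-\varepsilon$ of all tuples of $r-1$ distinct vertices. Hence the mean of $\prod_{j\in I}X_j$ is within $\varepsilon+o(1)$ of $p^{|I|}$. It follows that
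$$\frac1m\geq p^r+(1-p)^r-2^r\varepsilon-o(1)\geq2^{1-r}-2^r\varepsilon-o(1),$$
so $\varepsilon\geq 2^{1-2r}-o(1)$.
\end{proof}

\section{Isolable systems and the probabilistic problem}\label{sec-templates}

We now describe the finite data from which we build isolable systems when $r\geq4$. We add a symbol $*$ to the set of colors. It marks a vertex which has color $2$ but may be changed to color $1$.

\begin{definition}
A word in $([q]\cup\{*\})^r$ is \emph{safe} if it is not constant, its letters do not all lie in $\{1,*\}$, and its letters do not all lie in $\{2,*\}$. It is \emph{special} if $t$ of its letters are $*$ and the other $r-t$ letters are $1$.
\end{definition}

\begin{definition}\label{def-template}
A \emph{template of type $(k,r,t)$} consists of a finite set $\Sigma$, a positive probability distribution $\mu$ on $\Sigma$, maps $c_1,\dots,c_L:\Sigma\to[q]\cup\{*\}$, and probability distributions $T$ and $P$ on $\Sigma^r$, subject to two conditions.
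\begin{enumerate}
\item Each tuple in the support of $T$ has a safe image under every $c_i$.
\item Each tuple in the support of $P$ has a special image under one $c_i$ and a safe image under all the others.
\end{enumerate}
For a distribution $\pi$ on $\Sigma^r$ and a set $I\subset[r]$, let $\pi_I$ be the marginal on the positions in $I$. Put
$$D(\pi)=\max_{|I|=t}\chi^2(\pi_I\|\mu^{\otimes t}).$$
The \emph{defect} of the template is $D(T)(1+D(P))$.
\end{definition}

In particular, the defect is zero when any $t$ entries of $T$ are independent with distribution $\mu$.

\begin{proposition}\label{prop-template}
If there are templates of type $(k,r,t)$ with arbitrarily small defect, then
$$M_{k,r,t}(n)=(1-o(1))\binom nt\Big/\binom rt.$$
\end{proposition}

\begin{proof}
Fix a small $\varepsilon>0$, put $\eta=\varepsilon^4/4$, and choose a template of defect at most $\eta^2$. Let $K=\lceil(1+D(P))/\eta\rceil$, so that
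$$KD(T)\leq2\eta\qquad\text{and}\qquad D(P)/K\leq\eta.$$
A \emph{label} is an element of $\Lambda=\Sigma^K$. We give $\Lambda$ the distribution $\nu=\mu^{\otimes K}$. We view an $r$-tuple of labels as a list of $K$ elements of $\Sigma^r$, which we call its \emph{layers}. Define a distribution $\Pi$ on $\Lambda^r$ by choosing one layer uniformly at random, sampling it from $P$, and sampling the other layers independently from $T$.

\emph{Step 1: the $t$-wise marginals of $\Pi$ are close to $\nu^{\otimes t}$.} For $|I|=t$, we have
$$\Pi_I=\frac1K\sum_{g=1}^KT_I^{\otimes(g-1)}\otimes P_I\otimes T_I^{\otimes(K-g)}.$$
By \eqref{eq-chi}, replacing every factor $T_I$ by $\mu^{\otimes t}$ moves this distribution by at most $\frac12\sqrt{e^{2\eta}-1}\leq\sqrt\eta$ in total variation. The density of the resulting distribution with respect to $\nu^{\otimes t}$ is an average of $K$ independent random variables, each with mean $1$ and variance at most $D(P)$. Its variance is therefore at most $\eta$. Using \eqref{eq-chi} again, we find
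$$\TV(\Pi_I,\nu^{\otimes t})\leq2\sqrt\eta=\varepsilon^2.$$
Let $Z_I\subset\Lambda^t$ be the set where $\Pi_I>(1+\varepsilon)\nu^{\otimes t}$. Then $\frac{\varepsilon}{1+\varepsilon}\Pi_I(Z_I)\leq\varepsilon^2$, so $\Pi_I(Z_I)\leq2\varepsilon$.

\emph{Step 2: packing.} Let $N$ be large, and let $V$ be a set with $\lceil\nu(\lambda)N\rceil$ vertices of each label $\lambda$. Then $|V|=N+O(1)$. Sample $(\lambda_1,\dots,\lambda_r)$ from $\Pi$, and then choose vertices $v_j$ of label $\lambda_j$ independently and uniformly. Call the outcome \emph{good} if the $v_j$ are distinct and $(\lambda_j)_{j\in I}\notin Z_I$ for every $I$. Its probability of being good is at least $1-2\binom rt\varepsilon-o(1)$.

For an $r$-set $R\subset V$, let $\varphi(R)$ be the probability that the outcome is good and $\{v_1,\dots,v_r\}=R$. A $t$-set can be placed in the positions $1,\dots,r$ in $t!\binom rt$ ways. Each placement occurs in a good outcome with probability at most $(1+\varepsilon)N^{-t}$. Consequently, the weights
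$$\frac{N^t}{(1+\varepsilon)\,t!\binom rt}\,\varphi(R)$$
form a fractional matching in the $\binom rt$-uniform hypergraph whose vertices are the $t$-subsets of $V$ and whose edges are the families $\binom Rt$ with $\varphi(R)>0$. Two distinct $t$-sets span at least $t+1$ vertices, so the edges containing both have total weight $O(N^t\cdot N^{-t-1})=o(1)$.

By Theorem \ref{thm-kahn}, for large $N$ there is an $(r,t)$-system $\cB$ on $V$, all of whose edges have $\varphi(R)>0$, such that
$$|\cB|\geq(1-C\varepsilon)\frac{|V|^t}{t!\binom rt}.$$
Here $C$ depends only on $r$ and $t$.

\emph{Step 3: $\cB$ is $q$-isolable.} For $g\in[K]$ and $i\in[L]$, let $c_{g,i}(v)$ be the value of $c_i$ on the $g$th entry of the label of $v$. By Definition \ref{def-template}, each edge of $\cB$ is special under one of the maps $c_{g,i}$ and safe under all the others.

Given an edge $f$, take the map $c_{g,i}$ under which it is special, and define $c_f$ by replacing $*$ with $2$. Neither a safe word nor a special word becomes constant, so $c_f$ is proper. Exactly $t$ vertices of $f$ lie outside $c_f^{-1}(1)$. If $f'\subset c_f^{-1}(1)\cup f$ is an edge, then $c_{g,i}$ takes only the values $1$ and $*$ on $f'$. Hence $f'$ is not safe under $c_{g,i}$, so it is special. Its $t$ vertices marked $*$ all lie in $f$, and therefore $f'=f$.

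We apply Theorem \ref{thm-blowup} and let $\varepsilon\to0$. Together with \eqref{eq-packing}, this proves the proposition.
\end{proof}

\section{Templates with $k\geq4$ or $r\geq t+3$}\label{sec-general}

In this section we construct templates of defect zero and deduce the following theorem.

\begin{theorem}\label{thm-general}
Suppose that $k\geq4$ and $r\geq4$, or that $k=3$ and $r\geq t+3$. Then
$$M_{k,r,t}(n)=(1-o(1))\binom nt\Big/\binom rt.$$
\end{theorem}

We encode symmetric distributions by polynomials. Let $q_0=2$ if $k=3$ and $q_0=3$ if $k\geq4$. We use variables $x_1,\dots,x_{q_0}$ for the colors and $z$ for the symbol $*$. Let $\fm$ be the ideal generated by all differences of the variables, and put $\bar x=(x_1+\dots+x_{q_0})/q_0$. A monomial in the $x_\gamma$ is \emph{mixed} if it involves at least two of them.

\begin{lemma}\label{lem-forms}
Under the hypotheses of Theorem \ref{thm-general}, for each $0\leq j\leq t$ there is a form $g_j$ of degree $m=r-j$ in $x_1,\dots,x_{q_0}$ such that
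\begin{enumerate}
\item $g_j-\bar x^m\in\fm^{t-j+1}$;
\item all coefficients of $g_j$ are nonnegative, and every mixed monomial of degree $m$ has a positive coefficient;
\item $x_1^m$ and $x_2^m$ do not occur in $g_j$, and only mixed monomials occur in $g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $q_0=2$.} Here $m\geq3$ and $t-j+1\leq m-2$. Let $a$ be the even number in $\{m-2,m-1\}$, and put
$$g_j=\bar x^{\,m-a}\left(\bar x^{\,a}-\Big(\frac{x_1-x_2}2\Big)^a\right).$$
Property (1) is clear. The factor in parentheses has nonnegative coefficients, and the exponents of $x_1$ occurring in it are $1,3,\dots,a-1$. Since $m-a\in\{1,2\}$, the exponents of $x_1$ occurring in $g_j$ are $1,2,\dots,m-1$. This gives (2) and (3).

\emph{Case 2: $q_0=3$.} Here $m\geq1$ and $t-j+1\leq m$. Put
$$g_j=\begin{cases}
x_3&\text{if }m=1,\\[4pt]
\bar x^3-\frac17\big((x_1-\bar x)^3+(x_2-\bar x)^3\big)&\text{if }m=3,\\[4pt]
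\bar x^m-\dfrac{(x_1-\bar x)^m+(x_2-\bar x)^m+(x_3-\bar x)^m}{2^m+2(-1)^m}&\text{otherwise.}
\end{cases}$$
Again (1) is clear, and there is nothing more to check for $m=1$. The coefficient of $x_1^{n_1}x_2^{n_2}x_3^{n_3}$ in $(x_\gamma-\bar x)^m$ is $2^{n_\gamma}(-1)^{m-n_\gamma}$ times its coefficient in $\bar x^m$. Hence $x_1^m$ and $x_2^m$ cancel. The monomial $x_3^m$ also cancels, except when $m=3$, where its coefficient is positive. Since $r\geq4$, the values $m=1$ and $m=3$ do not occur for $j=0$. This gives (3).

For a mixed monomial, each number $2^{n_\gamma}(-1)^{m-n_\gamma}$ is at most $2^{m-2}$. Property (2) now follows from $2\cdot2<7$ when $m=3$, and from $3\cdot2^{m-2}<2^m+2(-1)^m$ when $m=2$ or $m\geq4$.
\end{proof}

\begin{example}
For the type $(3,5,2)$, the three forms are
$$g_0=\tfrac12\bar x\,x_1x_2(x_1^2+x_2^2),\qquad g_1=\bar x^2x_1x_2,\qquad g_2=\bar x\,x_1x_2.$$
To leading order, $g_j$ will describe the colors of the unmarked vertices of an edge with $j$ vertices marked $*$.
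\end{example}

\begin{proof}[Proof of Theorem \ref{thm-general}]
For a small $s>0$, put
$$\ell=\bar x+s(z-x_2),\qquad G=\sum_{j=0}^t\binom rj s^j(z-x_2)^jg_j.$$
The binomial expansion of $\ell^r$ and Lemma \ref{lem-forms}(1) show that
\begin{equation}\label{eq-congruence}
G-\ell^r\in\fm^{t+1}.
\end{equation}
For $i\leq t$, the coefficient of $z^i$ in $G$ is
$$s^i\left(\binom ri g_i+\sum_{j=i+1}^t\binom rj\binom ji(-sx_2)^{j-i}g_j\right).$$
Every monomial of $x_2^{j-i}g_j$ with $j>i$ is mixed, because $x_2^{r-j}$ does not occur in $g_j$. By Lemma \ref{lem-forms}(2), all coefficients of $G$ are nonnegative once $s$ is small enough. By Lemma \ref{lem-forms}(3), no monomial $z^ix_1^{r-i}$, $z^ix_2^{r-i}$ or $x_3^r$ occurs in $G$. By \eqref{eq-congruence}, the coefficients of $G$ sum to $1$.

Let $\Sigma=[q_0]\cup\{*\}$, let $\mu$ be given by the coefficients of $\ell$, and take $L=1$ with $c_1$ the inclusion. Let $T$ spread the coefficient of each monomial of $G$ evenly over the words with that content. Then $T$ is a symmetric probability distribution supported on safe words.

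Differentiate $G$ once in the variable of each of $t$ given letters, and evaluate at $(1,\dots,1)$. The result is $r!/(r-t)!$ times the probability that a word sampled from $T$ begins with those letters. The same statement holds for $\ell^r$ and $\mu^{\otimes r}$. By \eqref{eq-congruence}, the two derivatives agree. Thus $D(T)=0$.

Taking $P$ to be the point mass at any special word gives a template of defect zero. The theorem follows from Proposition \ref{prop-template}.
\end{proof}

\section{Templates of type $(3,4,2)$}\label{sec-342}

In this section we treat the last linear type.

\begin{theorem}\label{thm-342}
We have $M_{3,4,2}(n)=(\frac1{12}+o(1))n^2$.
\end{theorem}

Throughout the section we write the colors $1$ and $2$ as the signs $+1$ and $-1$. A word is then safe exactly when both signs occur in it.

\begin{remark}
No template of this type has defect zero. Otherwise, apply a map $c_i$ which takes the value $*$ to a sample of $T$, and replace each $*$ by an independent uniform sign. We obtain four identically distributed, pairwise independent signs, so the square of their sum has mean at least $4$. The signs are never all equal, so this square is at most $4$. Hence their product is always $-1$. But when a $*$ occurs, the product is a uniform sign.
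\end{remark}

We will construct templates with $L$ maps, each taking the value $*$ with probability $s$. The point is to keep $D(T)\leq 114s^2$ for small $s$, with a constant that does not grow with $L$.

Fix $L$ and let $\Omega=\{\pm1\}^L$. For $A\subset[L]$ and $u\in\Omega$, put $\psi_A(u)=\prod_{j\in A}u_j$. For signed measures $\rho$ on $\Omega$ and $\kappa$ on $\Omega^2$, we write
$$\widehat\rho(A)=\int\psi_A\,d\rho,\qquad \widehat\kappa(A,B)=\int\psi_A\otimes\psi_B\,d\kappa.$$
We also put
$$\mathcal O=\{(u_1,u_2,u_3,u_4)\in\Omega^4 : u_{1,j}u_{2,j}u_{3,j}u_{4,j}=-1\text{ for all }j\in[L]\}.$$
The operator $\Sym$ averages a measure on quadruples over all permutations of the four positions. All marginals of a symmetric measure on two positions coincide; we call this the \emph{pair marginal}.

\begin{lemma}\label{lem-lift}
Let $\kappa$ be a symmetric signed measure on $\Omega^2$ such that $\widehat\kappa(A,A)=0$ whenever $|A|$ is odd. Then $\kappa$ is the pair marginal of a symmetric signed measure supported on $\mathcal O$.
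\end{lemma}

\begin{proof}
We identify signed measures on $\Omega^2$ and on $\mathcal O$ with their densities with respect to the uniform distributions. Then $\kappa$ is a linear combination of the functions $\psi_A\otimes\psi_B+\psi_B\otimes\psi_A$, where either $A\neq B$, or $A=B$ has even size. For such $A$ and $B$, consider the measure $\psi_A(u_1)\psi_B(u_2)$ on $\mathcal O$.

Under the uniform distribution on $\mathcal O$, any three of the $u_a$ are independent and uniform. If $A$ and $B$ are distinct and nonempty, the only nonzero marginal on two positions is therefore $\psi_A\otimes\psi_B$, on $\{1,2\}$. If $A=B$ is nonempty and has even size, then $\psi_A(u_1)\psi_A(u_2)=\psi_A(u_3)\psi_A(u_4)$ on $\mathcal O$. The marginals on $\{1,2\}$ and $\{3,4\}$ both equal $\psi_A\otimes\psi_A$, and the others vanish. If exactly one of the sets is empty, say $B$, the marginal is $\psi_A(u_1)$ on the pairs containing $1$ and zero on the others. The case $A=B=\emptyset$ is trivial.

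In every case, the pair marginal of the symmetrized measure is a positive multiple of $\psi_A\otimes\psi_B+\psi_B\otimes\psi_A$. The lemma follows by linearity.
\end{proof}

\subsection{Correlated colorings}
Set $b=1/4$. Let $\mu^{\pm}$ be the distribution on $\Omega$ with independent coordinates of mean $\pm b$, and put
$$\mu_0=\tfrac12(\mu^++\mu^-),\qquad\delta=\tfrac12(\mu^+-\mu^-).$$
Then $|\delta|\leq\mu_0$ pointwise, and $\delta$ has total mass zero. When $|A|$ is odd, we have $\widehat{\mu_0}(A)=0$ and $\widehat\delta(A)=b^{|A|}$.

For $\theta\in[0,1]$, give each of the eight sign vectors $\sigma$ with $\sigma_1\sigma_2\sigma_3\sigma_4=1$ the positive weight
$$\nu_\theta(\sigma)=\tfrac18(1+b\theta\sigma_1)\big(1+b(\sigma_2+\sigma_3+\sigma_4)\big).$$
The functions $1,\sigma_1,\dots,\sigma_4,\sigma_1\sigma_2,\sigma_1\sigma_3,\sigma_1\sigma_4$ are the eight characters of this group of sign vectors. Hence $\nu_\theta$ is a probability distribution with
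\begin{equation}\label{eq-moments}
\EE\sigma_1=b\theta,\qquad\EE\sigma_2=\EE\sigma_3=\EE\sigma_4=b,\qquad\EE\sigma_a\sigma_{a'}=b^2\theta\quad(a\neq a').
\end{equation}
In particular, $\sigma_1$ is independent of each single $\sigma_a$ with $a\geq2$. When $\theta=1$, the distribution is symmetric and the four signs are pairwise independent.

Let $h=(h_1,h_2,h_3,h_4)$ be a uniformly random sign vector with product $-1$. Its entries are uniform and pairwise independent. Let $\sigma^{(1)},\dots,\sigma^{(L)}$ be independent samples from $\nu_\theta$, independent of $h$, and put
$$u_{a,j}=h_a\sigma_a^{(j)}.$$
We denote the distribution of $(u_1,u_2,u_3,u_4)$ by $U_\theta$. Its support is all of $\mathcal O$. The distribution $U_1$ is symmetric, with pair marginal $\mu_0\otimes\mu_0$.

For $i\in[L]$, we define a distribution $Q_i$ on $\Omega^4$ as follows. Choose $\theta$ uniformly in $[0,1]$, and sample $h$ and the $u_a$ as above. Then resample the three signs $u_{2,i},u_{3,i},u_{4,i}$, independently of everything except $h$. To do so, choose $a\in\{2,3,4\}$ uniformly, let $u_{a,i}$ have mean $3bh_a$, and let the other two be a uniformly random pair of opposite signs.

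Let $\mu_*$ be the distribution of $u_1$ under $Q_i$. It is positive and does not depend on $i$. The distribution $Q_i$ is symmetric in its last three positions. We write $\rho_i$ for its marginal on any two of them.

\begin{lemma}\label{lem-Q}
The marginal of $Q_i$ on the positions $\{1,a\}$ is $\mu_*\otimes\mu_0$ for $a=2,3,4$. Moreover, if $|A|$ is odd, then
$$\sum_{i=1}^L\widehat{\rho_i}(A,A)=-\frac{16}3\,\widehat\delta(A)^2.$$
\end{lemma}

\begin{proof}
Fix $a\geq2$ and condition on $\theta$ and $h$. The resampled sign $u_{a,i}$ has mean $bh_a$. By \eqref{eq-moments}, all the coordinates of $u_1$ and $u_a$ are independent. Those of $u_1$ have mean $b\theta h_1$, and those of $u_a$ have mean $bh_a$. Since $h_a$ is uniform and independent of $(\theta,h_1)$, the first statement follows.

Now let $a,a'\geq2$ be distinct. Given $\theta$ and $h$, the products $u_{a,j}u_{a',j}$ are independent for different $j$, and for $j\neq i$ they have mean $h_ah_{a'}b^2\theta$. If $i\notin A$, then $\widehat{\rho_i}(A,A)=0$, because $|A|$ is odd and $\EE h_ah_{a'}=0$. If $i\in A$, then $|A|-1$ is even, so
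$$\widehat{\rho_i}(A,A)=\EE\big[(b^2\theta)^{|A|-1}\big]\cdot\EE[u_{a,i}u_{a',i}].$$
The three resampled signs are never all equal, so their three pairwise products sum to $-1$. By symmetry, the last factor is $-\frac13$. The first factor is $b^{2|A|-2}/|A|$. Summing over $i\in A$ gives $-\frac13b^{2|A|-2}=-\frac{16}3b^{2|A|}$.
\end{proof}

The uniform choice of $\theta$ is what makes the factor $|A|$ cancel. As a result, the single measure $\delta\otimes\delta$ can absorb the errors of all $L$ colorings.

\subsection{The template}
We now assemble these distributions.

\begin{proof}[Proof of Theorem \ref{thm-342}]
Consider the symmetric signed measure
$$\kappa=-2\sum_{i=1}^L\rho_i-2L\,\mu_0\otimes\mu_0-\frac{32}3\,\delta\otimes\delta.$$
By Lemma \ref{lem-Q}, we have $\widehat\kappa(A,A)=0$ whenever $|A|$ is odd. By Lemma \ref{lem-lift}, $\kappa$ is the pair marginal of a symmetric signed measure $W$ on $\mathcal O$.

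Let $s>0$ be small. In what follows, the constants in $O(\cdot)$ may depend on $L$. For $i\in[L]$, let $\Omega_i=\{i\}\times\Omega$ be a copy of $\Omega$, and put
$$\Sigma=\Omega\sqcup\Omega_1\sqcup\dots\sqcup\Omega_L.$$
Let $\mu$ equal $(1-Ls)\mu_0$ on $\Omega$ and $s\mu_*$ on each $\Omega_i$. Define
$$c_j(u)=u_j,\qquad c_j(i,u)=u_j\quad(j\neq i),\qquad c_i(i,u)=*.$$
We regard $Q_i$ as a distribution on $\Omega_i\times\Omega^3$. Let $\one=(1,\dots,1)\in\Omega$, and let $R_{ij}$ be the distribution of $((i,u),(j,u'),\one,-\one)$, where $u$ and $u'$ are independent samples from $\mu_*$. Put
$$T'=U_1+sW+4s\sum_{i=1}^L\Sym Q_i+6s^2\sum_{i,j=1}^L\Sym R_{ij}.$$
Since $U_1$ is positive on $\mathcal O$, the measure $T'$ is nonnegative for small $s$.

Every tuple in the support of $T'$ has a safe image under every $c_j$. For tuples in $\mathcal O$, and for tuples from $Q_i$ with $i\neq j$, the four signs have product $-1$. For tuples from $Q_j$, two of the resampled signs are opposite. The remaining tuples contain both $\one$ and $-\one$.

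Using Lemma \ref{lem-Q}, we find that the pair marginal of $T'$ is
$$\begin{array}{ll}
(1-2Ls)\,\mu_0\otimes\mu_0-\frac{32}3s\,\delta\otimes\delta+O(s^2)&\text{on }\Omega\times\Omega,\\[4pt]
s\,\mu_*\otimes\mu_0+O(s^2)&\text{on }\Omega_i\times\Omega,\\[4pt]
s^2\,\mu_*\otimes\mu_*&\text{on }\Omega_i\times\Omega_j.
\end{array}$$
In the first line, the contribution $2s\sum_i\rho_i$ of the $Q_i$ has canceled the first term of $s\kappa$. The total mass of $T'$ is therefore $1+O(s^2)$. Let $T$ be the probability distribution proportional to $T'$.

We compare the pair marginal of $T$ with $\mu\otimes\mu$. On $\Omega\times\Omega$, the relative error is at most $\frac{32}3s+O(s^2)$, because $|\delta|\leq\mu_0$. The rest of $\Sigma^2$ has measure $O(s)$, and the relative error there is $O(s)$. Hence
$$D(T)\leq\left(\tfrac{32}3\right)^2s^2+O(s^3)\leq114s^2$$
for all sufficiently small $s$.

It remains to define $P$. Let $\omega_i\in\Omega$ have $+1$ in the $i$th coordinate and $-1$ elsewhere. Choose $i\in[L]$ uniformly, choose $u$ and $u'$ independently from $\mu_*$, and let $P$ be the distribution of
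$$\big((i,u),\ (i,u'),\ \one,\ \omega_i\big).$$
The image of this tuple is special under $c_i$ and safe under every other $c_j$. The marginal of $P$ on the first two positions is $\mu\otimes\mu$ conditioned on $\bigcup_i\Omega_i\times\Omega_i$, a set of measure $Ls^2$. Thus
$$1+\chi^2(P_{\{1,2\}}\|\mu\otimes\mu)=\frac1{Ls^2}.$$
The other marginals on two positions are supported on points whose $(\mu\otimes\mu)$-measure is at least a positive constant times $s$. Their $\chi^2$-distances from $\mu\otimes\mu$ are therefore $O(1/s)$. Hence $1+D(P)=1/(Ls^2)$ for small $s$.

We have constructed a template of type $(3,4,2)$ with defect at most $114/L$. Since $L$ is arbitrary, Proposition \ref{prop-template} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbbottLiu} H. L. Abbott and A. Liu, The existence problem for colour critical linear hypergraphs, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{32} (1978), 273--282.

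\bibitem{Bose} R. C. Bose, On the construction of balanced incomplete block designs, \emph{Ann. Eugenics} \textbf{9} (1939), 353--399.

\bibitem{BEL} S. A. Burr, P. Erd\H{o}s and L. Lov\'asz, On graphs of Ramsey type, \emph{Ars Combin.} \textbf{1} (1976), 167--190.

\bibitem{Dirac} G. A. Dirac, A property of $4$-chromatic graphs and some remarks on critical graphs, \emph{J. London Math. Soc.} \textbf{27} (1952), 85--92.

\bibitem{ErdosHajnal} P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{17} (1966), 61--99.

\bibitem{Furedi} Z. F\"uredi, Maximal $\tau$-critical linear hypergraphs, \emph{Graphs Combin.} \textbf{17} (2001), 73--78.

\bibitem{FGK} Z. F\"uredi, A. Gy\'arf\'as and Z. Kir\'aly, Problems and results on $1$-cross intersecting set pair systems, arXiv:1911.03067.

\bibitem{JensenToft} T. R. Jensen and B. Toft, \emph{Graph coloring problems}, Wiley, New York, 1995.

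\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} \textbf{8} (1996), 149--157.

\bibitem{Lovasz} L. Lov\'asz, Chromatic number of hypergraphs and linear algebra, \emph{Studia Sci. Math. Hungar.} \textbf{11} (1976), 113--114.

\bibitem{LMY} C. Luo, J. Ma and T. Yang, On the maximum number of edges in $k$-critical graphs, \emph{Combin. Probab. Comput.} \textbf{32} (2023), 900--911.

\bibitem{RodlSiggers} V. R\"odl and M. Siggers, Color critical hypergraphs with many edges, \emph{J. Graph Theory} \textbf{53} (2006), 56--74.

\bibitem{Toft1} B. Toft, On the maximal number of edges of critical $k$-chromatic graphs, \emph{Studia Sci. Math. Hungar.} \textbf{5} (1970), 461--470.

\bibitem{Toft2} B. Toft, On colour-critical hypergraphs, in \emph{Infinite and finite sets}, Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, North-Holland, Amsterdam, 1975, 1445--1457.

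\end{thebibliography}

\end{document}
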